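\documentclass[reqno, 10pt]{amsart}

\usepackage{amsmath, amssymb, a4wide}
\usepackage[colorlinks=true]{hyperref}

\title[Instanton moduli spaces as orbits]
{Instanton moduli spaces as orbits of non-local symmetries of the self-dual Yang--Mills equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cpone}{\mathbb{C}P^1}
\newcommand{\cptwo}{\mathbb{C}P^2}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
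\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\vs}{\vskip .2cm}

\begin{document}

\begin{abstract}
The polynomial current groups $G(\C[u])$ and $G(\C[v])$ act by dressing on the moduli space of framed instantons on $\R^4 \cong \C^2$. We show that together they act transitively, for every simple structure group and every charge. The action is in fact infinitely transitive, on all positive charges simultaneously. It follows that each moduli space is an Oka manifold, and is the image of an affine space under a polynomial map. We also determine the orbits on instantons over $\cptwo$, where the reducible connection of charge one shares its orbit with irreducible connections.
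\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}

In gauge theory, the self-dual Yang--Mills equations are studied through the moduli spaces of their solutions of finite action, the instantons~\cite{ADHM,Don1}. In integrable systems theory, the same equations are distinguished by an infinite-dimensional algebra of non-local symmetries~\cite{CGSW,CGW}, which Crane~\cite{Cr} integrated to an action on twistor patching matrices. One would like to know whether the moduli spaces are themselves orbits. That is, does a single group of non-local symmetries act on all of the instanton moduli spaces, and transitively on each?

This problem was taken up by Grant. He showed in~\cite{Gr1} that the non-local symmetries generate the tangent space to the moduli space at every point. Crane's transformations may, however, introduce singularities, and need not preserve finiteness of the action. The subgroup found in~\cite{Gr1} that preserves the one-instanton moduli space merely rescales it. In~\cite{Gr2} these small orbits were contrasted with the reducible connections on simply-connected subsets of $\R^4$, which all lie in one orbit. The one-instanton moduli space of $\cptwo$, which contains both reducible and irreducible connections, was proposed there as the next case to examine.

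We show that the question has a positive answer for framed instantons, if the symmetries are integrated in a different way. Let $G$ be the complexified structure group, and $(u,v)$ complex coordinates on $\R^4$. A framed instanton is determined by a rational patching matrix $\gamma(u,v)$. Polynomial maps from $\C$ to $G$, in either variable, act on $\gamma$ by a Birkhoff factorisation that can always be carried out. The resulting transformations are defined on the whole moduli space, and preserve the charge. Our main result is that the group $\cG$ that they generate acts transitively on each moduli space (Theorem~\ref{thm:transitive}). More strongly, any finite list of distinct instantons can be carried to any other such list with the same charges by one element of $\cG$ (Theorem~\ref{thm:multiple}). This holds for all simple groups, including the exceptional ones, for which no ADHM construction is known.

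In particular, all patching matrices of charge $k$ arise from one explicit matrix by a formula whose parameters are subject to no constraints, and the moduli spaces satisfy the Oka principle (Corollary~\ref{cor:oka}). The group $\cG$ also acts on instantons over $\cptwo$. There, the orbits are classified by the charge and by the germ of the holomorphic bundle along a line (Theorem~\ref{thm:blowup}). They do not separate reducible connections from irreducible ones.

\vs
Each of our two actions, taken alone, is implicit in Atiyah's description of instantons as rational curves in a loop group~\cite{At} (see also~\cite{BFG}). The closest earlier results concern instantons on \emph{non-commutative} $\R^4$. In rank one, the moduli spaces are the Calogero--Moser spaces, on which Berest and Wilson~\cite{BW} found a transitive group action. Its infinite transitivity was conjectured in~\cite{BEE} and proved by Kuyumzhiyan~\cite{Ku}. Bielawski and Pidstrygach~\cite{BP} proved transitivity in rank two, and Wilson~\cite{Wi} considered loop group actions in higher rank. Infinitesimal transitivity results for quiver varieties are due to Ginzburg~\cite{Gi} and to Bocklandt and Le~Bruyn~\cite{BL}. These arguments use matrix data of ADHM type. We know of no earlier theorem of this kind for instantons of arbitrary charge on ordinary $\R^4$. The idea of moving several points independently, by multiplying a vector field by functions that it annihilates, comes from the theory of flexible varieties~\cite{AFKKZ}.

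\vs
Section~\ref{sec:prelim} recalls the holomorphic description of instantons and defines the group action. In Section~\ref{sec:inf}, we show that commutators of the generators span every tangent space. Transitivity is deduced in Section~\ref{sec:orbit}, and infinite transitivity in Section~\ref{sec:multiple}. Section~\ref{sec:cptwo} deals with $\cptwo$. Some final remarks follow, and an Appendix gives the action explicitly in charge one.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Instantons and framed bundles}
Let $K$ be a compact, simply-connected, simple Lie group, with complexification $G$, and let $\g$ be the Lie algebra of $G$. We regard $G$ as a closed subgroup of some $\SL_N(\C)$. We choose complex coordinates $(u,v)$ on $\R^4$ in which the self-dual Yang--Mills equations take the form
\[
F_{uv} = 0, \qquad F_{u\bar{u}} + F_{v\bar{v}} = 0, \qquad F_{\bar{u}\bar{v}} = 0.
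\]
An \emph{instanton} is a smooth solution with structure group $K$ and square-integrable curvature. It extends to $S^4$, where it has an integer charge $k \ge 0$. A \emph{framing} is a point of the fibre over infinity.

Let
\[
S := \cpone \times \cpone, \qquad D := \{u = \infty\} \cup \{v = \infty\},
\]
so that $S \setminus D = \C^2$. A \emph{framed bundle} is an algebraic principal $G$-bundle $P$ on $S$, together with a section over $D$, again called the framing. Its \emph{charge} is the characteristic number given by the generator of $H^4(BG,\mathbb{Z})$, which is $c_2$ when $G = \SL_n(\C)$. We use the following known results.

\begin{theorem}
\label{thm:known}
\textup{(i)} The charge of a framed bundle is non-negative. Framed bundles of charge $k$ have a fine moduli space $M_k$, which is a smooth, connected algebraic variety of dimension $2kh^{\vee}$, where $h^{\vee}$ is the dual Coxeter number of $\g$.

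\textup{(ii)} The holomorphic bundle on $\C^2$ defined by a framed instanton extends to a framed bundle. This identifies the moduli space of framed instantons of charge $k$ with $M_k$.
\end{theorem}

For~(i), see~\cite{BFG}. Part~(ii) is due to Donaldson~\cite{Don2} for the classical groups (see also~\cite{At}), and follows in general from the work of Bando~\cite{Ba}. Both parts are reviewed in~\cite{BFN}. These references also use $\cptwo$, with its line at infinity, in place of $(S,D)$, which gives the same moduli space. Our proofs rely on~(i), while~(ii) translates the conclusions into statements about connections.

\subsection{Patching matrices}
The bundle $\g \otimes \cO(-1)$ on $\cpone$ has no cohomology. Hence the trivial $G$-bundle on $\cpone$, with a section over one point, has no automorphisms and no deformations. In a family of $G$-bundles on $\cpone$ with sections over one point, the trivial members therefore form an open set, and over this set the section extends uniquely along $\cpone$.

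We apply this to the restrictions of a framed bundle $P$ to the lines $u = \mathrm{const}$. Let $U \subset \cpone$ be the set of $u$ for which the restriction is trivial. It is Zariski open and contains $\infty$. There is a unique section $s_1$ of $P$ over $U \times \cpone$ that agrees with the framing along $v = \infty$. It also agrees with the framing along $u = \infty$, since any regular map $\cpone \rightarrow G$ is constant. Exchanging the variables, we obtain an open set $V \ni \infty$ and a section $s_2$ over $\cpone \times V$.

\begin{definition}
The \emph{patching matrix} of $P$ is the map $\gamma\colon U \times V \rightarrow G$ defined by $s_2 = s_1 \gamma$.
\end{definition}

Since $\gamma = 1$ on $D$, it has an expansion
\begin{equation}
\gamma = 1 + \sum_{i,j \ge 1} \gamma_{ij}\, u^{-i} v^{-j}.
\label{expansion}
\end{equation}
The construction applies to families, so the $\gamma_{ij}$ are regular matrix-valued functions on $M_k$. The leading coefficient $\mu := \gamma_{11}$ takes values in $\g$. A tangent vector $w$ to $M_k$ acts on~\eqref{expansion} term by term, and we denote the result by $w(\gamma)$.

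\begin{lemma}
\label{lem:embed}
A framed bundle is determined by the series~\eqref{expansion}. A tangent vector $w$ to $M_k$ vanishes if $w(\gamma) = 0$.
\end{lemma}
\begin{proof}
The complement of $(U \times \cpone) \cup (\cpone \times V)$ is a finite subset of $\C^2$. If two framed bundles have the same series, then matching their sections $s_1$ and $s_2$ gives an isomorphism outside a finite set, which respects the framings. Since $G$ is affine, this extends over $S$ by Hartogs' theorem. For the second statement, apply the same argument over $S \times \Spec \C[\epsilon]$, where $\epsilon^2 = 0$, to the deformation defined by $w$ and the trivial deformation.
\end{proof}

\subsection{Non-local symmetries}
Let $G[u]$ and $G[v]$ be the groups of polynomial maps $\C \rightarrow G$ in the variables $u$ and $v$, with Lie algebras $\g[u]$ and $\g[v]$. Given $g \in G[u]$ and a framed bundle $P$, we define $g \cdot P$ as follows. We glue the restriction of $P$ to $\C \times \cpone$ to the trivial bundle over $U \times \cpone$, identifying the unit section of the latter with $s_1 g^{-1}$. The new framing is this unit section on $D \cap (U \times \cpone)$, and is the old framing multiplied by $g^{-1}$ on $\C \times \{\infty\}$. For $g \in G[v]$, we make the same construction with $s_2$.

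\begin{proposition}
\label{prop:action}
This defines left actions of $G[u]$ and $G[v]$ on each $M_k$. If $g$ depends polynomially on $t \in \C^n$, then $(t,P) \mapsto g(t) \cdot P$ is a morphism. The bundles $P$ and $g \cdot P$ are canonically identified over $\C^2$, compatibly with composition. The patching matrix transforms according to
\begin{equation}
\gamma \mapsto g\, \gamma\, \rho^{-1} \quad (g \in G[u]), \qquad\qquad
\gamma \mapsto \rho\, \gamma\, g^{-1} \quad (g \in G[v]),
\label{dressing}
\end{equation}
where $\rho$ is a $G$-valued function, polynomial in the variable of $g$ and rational in the other variable.
\end{proposition}
\begin{proof}
It is enough to treat $g \in G[u]$. The bundle is unchanged over $\C \times \cpone$, and its first distinguished section becomes $s_1' = s_1 g^{-1}$. This gives the group law and the identification over $\C^2$. The gluing is algebraic in families, so defines a morphism to the moduli space. The charge is locally constant in families. It is therefore preserved, because $g(tu)$ joins $g$ to a constant, and $G$ is connected.

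The second distinguished section of $g \cdot P$ has the form $s_2' = s_2 \rho^{-1}$, where $\rho$ is regular on $\C \times V'$ for some open set $V' \ni \infty$. Hence $s_2' = s_1' g \gamma \rho^{-1}$.
\end{proof}

Thus $g\gamma = \gamma' \rho$ is the Birkhoff factorisation of $g\gamma$ in the variable $u$, and~\eqref{dressing} is a dressing action. A constant $g$ acts by conjugation of $\gamma$, whichever group it is taken from.

\begin{definition}
Let $\cG$ be the free product of $G[u]$ and $G[v]$. An \emph{elementary subgroup} is a one-parameter subgroup $\exp(t\xi u^m)$ or $\exp(t\xi v^m)$, with $\xi \in \g$ nilpotent and $m \ge 0$. A \emph{polynomial family} is a map $\C^n \rightarrow \cG$ of the form $g(t) = g_1(t_1) \cdots g_n(t_n)$, where the $g_i$ are elementary subgroups.
\end{definition}

Since $G$ is simply-connected and $\C[u]$ is a Euclidean ring, the elementary subgroups generate $\cG$~\cite[\S 8]{St}. Every finite subset of $\cG$ therefore lies in the image of a polynomial family.

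\begin{remark}
\label{rem:Yang}
As the holomorphic bundle over $\C^2$ does not change, the instantons $P$ and $g \cdot P$ are described by two solutions of Yang's equation in the same holomorphic frame. The new solution is singled out by its behaviour at infinity, and this is why the symmetry is non-local. For $K = \SU_2$, it follows from~\cite{Gr1} that the corresponding tangent vectors are symmetries of the type found in~\cite{CGSW,CGW}, with a generator that may depend on the instanton. The group $\cG$ is not defined as a subgroup of Crane's group, so our results do not conflict with those of~\cite{Gr1}.
\end{remark}

\begin{remark}
The action of $G[u]$ does not change the finite set $\cpone \setminus U$ of jumping lines. For $k \ge 1$, this set is non-empty and is moved by translations of $\C^2$. Hence neither $G[u]$ nor $G[v]$ is transitive by itself.
\end{remark}

\section{The infinitesimal action}
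\label{sec:inf}

We now describe tangent vectors to $M_k$ in a form that makes their commutators easy to compute.

\begin{notation}
Let $\cR$ be the ring of formal series $\sum c_{ij} u^i v^j$ in which $i$ and $j$ are bounded above. Let $\cR_1$, $\cR_2$ and $\cR_-$ consist of the series that involve only terms with $j \ge 0$, with $i \ge 0$, and with $i, j < 0$, respectively. Then $\cR_1$ and $\cR_2$ are subrings, and
\begin{equation}
\cR_1 \cap \cR_2 = \C[u,v], \qquad \left( \cR_1 + \cR_2 \right) \cap \cR_- = 0.
\label{quadrants}
\end{equation}
We write $[\,\cdot\,]_1$ and $[\,\cdot\,]_2$ for the projections onto $\cR_1$ and $\cR_2$ that discard all other terms. The \emph{degree} of a series is the largest value of $i+j$ that occurs in it. Note that $\gamma - 1$ has degree at most $-2$.
\end{notation}

\begin{definition}
A pair $\varphi = (\varphi_1, \varphi_2)$, with $\varphi_i \in \g \otimes \cR_i$, is \emph{admissible} at $P \in M_k$ if the entries of $\varphi_1 \gamma - \gamma \varphi_2$ lie in $\cR_-$. It \emph{represents} $w \in T_P M_k$ if
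\[
w(\gamma) = \varphi_1 \gamma - \gamma \varphi_2.
\]
\end{definition}

A pair that represents a tangent vector is admissible, by~\eqref{expansion}. It determines that vector, by Lemma~\ref{lem:embed}.

\begin{lemma}
\label{lem:represent}
Every tangent vector to $M_k$ is represented by an admissible pair.
\end{lemma}
\begin{proof}
Let $P_{\epsilon}$ be the corresponding first-order deformation of $P$. As $H^1(\C^2, \ad P) = 0$, we may identify $P_{\epsilon}$ with the trivial deformation over $\C^2$. The distinguished sections of $P_{\epsilon}$ then take the form $s_i (1 - \epsilon \varphi_i)$. Here $\varphi_1$ is regular on $(U \setminus \{\infty\}) \times \C$, so it is polynomial in $v$ and rational in $u$. Its expansion at $u = \infty$ therefore lies in $\g \otimes \cR_1$. Similarly, $\varphi_2 \in \g \otimes \cR_2$. The patching matrix of $P_{\epsilon}$ is $(1 + \epsilon \varphi_1) \gamma (1 - \epsilon \varphi_2)$.
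\end{proof}

\begin{lemma}
\label{lem:symbol}
Let $\varphi$ be a non-zero admissible pair, and let $d$ be the larger of the degrees of $\varphi_1$ and $\varphi_2$. Then the homogeneous parts of degree $d$ of $\varphi_1$ and $\varphi_2$ are equal, and lie in $\g \otimes \C[u,v]$. In particular, $d \ge 0$.
\end{lemma}
\begin{proof}
The difference of these two parts is the part of degree $d$ of $\varphi_1 \gamma - \gamma \varphi_2$. Its entries lie both in $\cR_-$ and in $\cR_1 + \cR_2$. Now apply~\eqref{quadrants}.
\end{proof}

We call $d$ the degree of $\varphi$, and the common homogeneous part its \emph{symbol}.

For $X \in \g[u]$ and $Y \in \g[v]$, let $\nu_X$ and $\nu_Y$ be the vector fields on $M_k$ that generate the two actions. By~\eqref{dressing}, we have $\nu_X(\gamma) = X\gamma - \gamma \varphi_2$ for some $\varphi_2 \in \g \otimes \cR_2$. Since $\gamma^{-1} \nu_X(\gamma)$ has entries in $\cR_-$, it follows that $\varphi_2 = [\gamma^{-1} X \gamma]_2$. Arguing in the same way for $Y$, we find that $\nu_X$ and $\nu_Y$ are represented by
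\begin{equation}
\varphi^X := \left( X, [\gamma^{-1} X \gamma]_2 \right), \qquad
\varphi^Y := \left( [\gamma Y \gamma^{-1}]_1, Y \right).
\label{generators}
\end{equation}
The coefficients of these series are regular functions on $M_k$.

\begin{lemma}
\label{lem:bracket}
The commutator $[\nu_X, \nu_Y]$ is represented by the pair $\psi^{X,Y}$ with components
\begin{equation}
\psi^{X,Y}_i := \nu_X(\varphi^Y_i) - \nu_Y(\varphi^X_i) - [\varphi^X_i, \varphi^Y_i], \qquad i = 1, 2.
\label{bracket}
\end{equation}
If $X = \xi u^m$ and $Y = \eta v^n$, then $\psi^{X,Y}_i + [\xi,\eta] u^m v^n$ has degree at most $m+n-2$.
\end{lemma}
\begin{proof}
By the Leibniz rule,
\[
\nu_X \left( \nu_Y(\gamma) \right) = \nu_X(\varphi^Y_1) \gamma - \gamma\, \nu_X(\varphi^Y_2)
+ \varphi^Y_1 \left( \varphi^X_1 \gamma - \gamma \varphi^X_2 \right)
- \left( \varphi^X_1 \gamma - \gamma \varphi^X_2 \right) \varphi^Y_2.
\]
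Subtract the same expression with $X$ and $Y$ exchanged. The terms with $\gamma$ in the middle cancel, leaving $\psi^{X,Y}_1 \gamma - \gamma \psi^{X,Y}_2$. Each term of~\eqref{bracket} lies in $\g \otimes \cR_i$, which proves the first statement.

By~\eqref{generators}, the series $\varphi^X_i - \xi u^m$ has degree at most $m-2$, and $\varphi^Y_i - \eta v^n$ has degree at most $n-2$. The leading terms $\xi u^m$ and $\eta v^n$ are constant on $M_k$, so do not contribute to the derivatives in~\eqref{bracket}. The second statement follows.
\end{proof}

\begin{proposition}
\label{prop:span}
At any point $P \in M_k$, every admissible pair is a finite linear combination of the pairs $\psi^{X,Y}$. Consequently, the commutators $[\nu_X, \nu_Y]$ span $T_P M_k$.
\end{proposition}
\begin{proof}
Let $\varphi$ be a non-zero admissible pair, of degree $d$. Since $\g = [\g,\g]$, its symbol is a sum of terms $[\xi,\eta] u^m v^n$ with $m+n = d$. By Lemma~\ref{lem:bracket}, we may cancel the symbol by adding the corresponding pairs $\psi^{X,Y}$. The result is an admissible pair of smaller degree. By Lemma~\ref{lem:symbol}, we reach the zero pair after at most $d+1$ such steps. The second statement now follows from Lemmas~\ref{lem:represent} and~\ref{lem:embed}.
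\end{proof}

\section{Orbit of an instanton}
\label{sec:orbit}

We shall use the following standard argument three times. Suppose that $\cG$ acts on a smooth variety $W$, with each elementary subgroup acting algebraically. We call the generators of these subgroups \emph{elementary vector fields}. For $y \in W$, let $\Delta(y) \subset T_y W$ be the span of the values at $y$ of the vector fields $g_* \nu$, where $g \in \cG$ and $\nu$ is elementary. By construction, $g_* \Delta(y) = \Delta(g \cdot y)$.

\begin{lemma}
\label{lem:open}
\textup{(i)} Let $\Delta'(y) \subset T_y W$ be any $\cG$-invariant family of linear subspaces. If a vector field $\nu'$ takes values in $\Delta'$, then so does $[\nu, \nu']$, for every elementary $\nu$. In particular, the Lie algebra generated by the elementary vector fields takes values in $\Delta$.

\textup{(ii)} If $\Delta(y) = T_y W$, then the orbit of $y$ is open in the classical topology.
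\end{lemma}
\begin{proof}
The pull-back of $\nu'$ under the flow of $\nu$ takes values in $\Delta'$. Differentiating at each fixed point $y$ gives~(i). For~(ii), choose vector fields $g_* \nu$ whose values form a basis of $T_y W$. Their flows are conjugates of elementary subgroups. Applying the composition of these flows to $y$, we obtain a map from $\C^{\dim W}$ into the orbit whose derivative at the origin is invertible.
\end{proof}

Since $\g$ is spanned by nilpotent elements, the $\nu_X$ and $\nu_Y$ are linear combinations of elementary vector fields. By Proposition~\ref{prop:span} and Lemma~\ref{lem:open}, we have $\Delta(P) = T_P M_k$ for all $P$, and all orbits in $M_k$ are open. As $M_k$ is connected, we obtain:

\begin{theorem}
\label{thm:transitive}
For every simple group $G$ and every $k \ge 0$, the group $\cG$ acts transitively on $M_k$. Thus two framed instantons on $\R^4$ lie in the same orbit if and only if they have the same charge.
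\end{theorem}

\begin{example}
\label{ex:seed}
Let $k \ge 1$, and let $e \in \g$ be a highest root vector. There is a framed bundle $P_k$ of charge $k$ with patching matrix
\begin{equation}
\gamma = \exp \left( u^{-k} v^{-1} e \right).
\label{seed}
\end{equation}
The homomorphism $\SL_2(\C) \rightarrow G$ defined by a long root preserves the charge, so it is enough to check this for $\SL_2(\C)$. The matrix~\eqref{seed} defines a framed vector bundle on the complement of the origin in $S$, which extends to a bundle $E$ on $S$. A local section of $E$ has components $(x_1, y)$ where $u \neq 0$, and $(x_2, y)$ where $v \neq 0$, with $x_1 - x_2 = u^{-k} v^{-1} y$. Near the origin, this equation can be solved for $x_1$ and $x_2$ precisely when $y$ lies in the ideal $\mathcal{I} = (u^k, v)$. We obtain an exact sequence $0 \rightarrow \cO \rightarrow E \rightarrow \mathcal{I} \rightarrow 0$, so $c_2(E) = k$.
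\end{example}

\begin{corollary}
\label{cor:oka}
Let $k \ge 1$.

\textup{(i)} There is a polynomial family $g(t)$ for which the morphism
\[
\C^n \rightarrow M_k, \qquad t \mapsto g(t) \cdot P_k,
\]
is surjective.

\textup{(ii)} The variety $M_k$ is an Oka manifold. In particular, for any Stein manifold $B$, the inclusion of the holomorphic maps $B \rightarrow M_k$ in the continuous maps is a weak homotopy equivalence.
\end{corollary}
\begin{proof}
By the proof of Lemma~\ref{lem:open}, there is a polynomial family $g'(t')$ for which the set of points $g'(t') \cdot P_k$ has non-empty interior. This set is constructible, so contains a non-empty Zariski open set. By Theorem~\ref{thm:transitive}, the translates of this open set cover $M_k$, and finitely many of them suffice. Let $g''(t'')$ be a polynomial family whose image contains the elements of $\cG$ that give these translates. Then $g''(t'') g'(t')$ has the property required in~(i).

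The condition that finitely many given vector fields span the tangent space is Zariski open. Hence there are finitely many vector fields $g_* \nu$ that span at every point of $M_k$. The composition of their flows is a morphism $\Phi\colon M_k \times \C^r \rightarrow M_k$ such that $\Phi(P,0) = P$, and such that $\Phi(P, \cdot)$ is a submersion at the origin, for all $P$. Such a map is called a dominating spray. Part~(ii) is Gromov's theorem~\cite{Gro} that a complex manifold with a dominating spray satisfies the Oka principle.
\end{proof}

\begin{remark}
Part~(i) produces the patching matrix of every instanton of charge $k$ from~\eqref{seed}, by a fixed finite sequence of Birkhoff factorisations. The parameters are free, no value of them gives a singular solution, and no solution is missed. The instanton $P_k$ has holonomy in a subgroup $\SU_2 \subset K$. Connections that reduce to this subgroup therefore lie in the same orbit as all others of the same charge.
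\end{remark}

\section{Infinite transitivity}
\label{sec:multiple}

In this section, we work on the disjoint union $M$ of the spaces $M_k$ with $k \ge 1$. Let $\fL$ be the Lie algebra of vector fields on $M$ generated by the $\nu_X$ and $\nu_Y$. Since the actions are left actions, we have $[\nu_X, \nu_{X'}] = -\nu_{[X,X']}$ whenever $X$ and $X'$ belong to the same current algebra.

We complete the highest root vector $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$, and normalise the invariant form on $\g$ by $\langle e, f \rangle = 1$. The eigenvalues of $\ad h$ lie between $-2$ and $2$, and the extreme eigenspaces are spanned by $f$ and $e$. It follows that
\begin{equation}
[e,[e,\xi]] = -2 \langle e, \xi \rangle\, e, \qquad \xi \in \g.
\label{longroot}
\end{equation}
Using the coefficient $\mu = \gamma_{11}$, we define functions on $M$ by
\[
a := \langle e, \mu \rangle, \qquad b := \langle h, \mu \rangle.
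\]
Although $eu$ and $ev$ commute as $\g$-valued functions, their vector fields do not. The first identity below is a classical counterpart of the defining relation of the deformed double current algebras~\cite{GY}.

\begin{lemma}
\label{lem:replica}
We have $[\nu_{eu}, \nu_{ev}] = -2a\, \nu_e$. Moreover, $p(a)\, \nu_e \in \fL$ for every polynomial $p$.
\end{lemma}
\begin{proof}
By~\eqref{generators}, up to terms of degree at most $-2$,
\[
\varphi^{eu} = \left( eu,\ eu + [e,\mu] v^{-1} \right), \qquad
\varphi^{ev} = \left( ev - [e,\mu] u^{-1},\ ev \right).
\]
Substituting into~\eqref{bracket}, we find that both components of $\psi^{eu,ev}$ equal $[e,[e,\mu]] = -2ae$, up to terms of negative degree. The pair $(e,e)$ represents $\nu_e$. At each point of $M$, the pair $\psi^{eu,ev} + 2a\,(e,e)$ is therefore admissible and has only terms of negative degree. It vanishes by Lemma~\ref{lem:symbol}, which proves the identity.

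For constant $\xi$, we have $\nu_{\xi}(\mu) = [\xi, \mu]$. Hence
\[
\nu_e(a) = 0, \qquad \nu_h(a) = -2a, \qquad \nu_f(a) = b, \qquad \nu_e(b) = 2a.
\]
Thus $\fL$ contains $\chi := [\nu_f, a \nu_e] = b\, \nu_e + a\, \nu_h$. We have $\chi(a) = -2a^2$ and $[\chi, \nu_e] = -4a\, \nu_e$, so
\[
[\chi, a^n \nu_e] = -(2n+4)\, a^{n+1} \nu_e.
\]
By induction, $a^n \nu_e \in \fL$ for all $n \ge 0$.
\end{proof}

\begin{lemma}
\label{lem:separate}
Let $P, P' \in M$. If $a(g \cdot P) = a(g \cdot P')$ for all $g \in \cG$, then $P = P'$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:embed}, it is enough to prove that
\begin{equation}
\gamma_{ij}(g \cdot P) = \gamma_{ij}(g \cdot P') \quad \mbox{for all $g \in \cG$}.
\label{agree}
\end{equation}
We use induction on $i+j$. Multiplying $g$ on the left by constants, we see that $\mu(g \cdot P) - \mu(g \cdot P')$ is orthogonal to all conjugates of $e$. These span $\g$, which proves the case $i = j = 1$.

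Suppose that~\eqref{agree} holds whenever $i + j < n$, where $n \ge 3$. From~\eqref{generators}, we calculate that
\begin{align*}
\nu_{\xi u}(\gamma_{i-1,j}) &= [\xi, \gamma_{ij}] - \sum_{l=1}^{j-1} \gamma_{i-1,l}\, [\xi, \gamma_{1,j-l}], & i &\ge 2,
\\
\nu_{\xi v}(\gamma_{i,j-1}) &= [\xi, \gamma_{ij}] - \sum_{l=1}^{i-1} [\xi, \gamma_{l1}]\, \gamma_{i-l,j-1}, & j &\ge 2.
\end{align*}
Let $i + j = n$, so that at least one of these formulae applies. Its left-hand side takes the same value at $g \cdot P$ and $g \cdot P'$. For nilpotent $\xi$, this follows by replacing $g$ with $\exp(t\xi u) g$ or $\exp(t \xi v) g$ in the inductive hypothesis and differentiating, and the general case follows by linearity. The sum on the right also takes the same value at both points. Hence
\[
\delta := \gamma_{ij}(g \cdot P) - \gamma_{ij}(g \cdot P')
\]
commutes with $\g$. The two patching matrices take values in $G$ and agree to lower order, so $\delta \in \g$. As $\g$ has trivial centre, $\delta = 0$.
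\end{proof}

\begin{theorem}
\label{thm:multiple}
Let $P_1, \dots, P_r$ be distinct framed instantons, and let $P_1', \dots, P_r'$ be distinct framed instantons. Suppose that $P_i$ and $P_i'$ have the same charge, for each $i$. Then there exists $g \in \cG$ such that $g \cdot P_i = P_i'$ for all $i$.
\end{theorem}
\begin{proof}
As $M_0$ is a point, we may assume that the charges $k_i$ are positive. Let $W \subset M_{k_1} \times \dots \times M_{k_r}$ be the set of tuples $y = (y_1, \dots, y_r)$ with distinct entries. It is the complement of a proper closed subvariety, so is connected. The group $\cG$ acts diagonally, and it suffices by Lemma~\ref{lem:open} to show that $\Delta(y) = T_y W$ for all $y$.

Fix $i$, and let $\Delta_i(y) := \Delta(y) \cap T_{y_i} M$, where $T_{y_i} M$ is regarded as the $i$-th summand of $T_y W$. This is a $\cG$-invariant family of subspaces. We claim that
\begin{equation}
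\nu_e(y_i) \in \Delta_i(y) \quad \mbox{for all $y \in W$}.
\label{claim}
\end{equation}

Suppose first that $a(y_j) \neq a(y_i)$ for all $j \neq i$. Choose a polynomial $p$ that equals $1$ at $a(y_i)$ and vanishes at the other $a(y_j)$. By Lemma~\ref{lem:replica}, the vector field $p(a) \nu_e$ lies in $\fL$. Acting diagonally, it takes values in $\Delta$, by Lemma~\ref{lem:open}. Its value at $y$ is $\nu_e(y_i)$ in the $i$-th summand and zero in the others. This proves~\eqref{claim} for such $y$.

Now let $y$ be arbitrary. By Lemma~\ref{lem:separate}, for each $j \neq i$ there is $g_j \in \cG$ with $a(g_j \cdot y_j) \neq a(g_j \cdot y_i)$. Let $g(t)$ be a polynomial family whose image contains all the $g_j$. The functions $a(g(t) \cdot y_j) - a(g(t) \cdot y_i)$ are then non-zero polynomials in $t$. The previous case therefore applies to $g(t) \cdot y$ for a dense set of $t$. For these $t$, invariance shows that the value of $g(t)^{-1}_* \nu_e$ at $y_i$ lies in $\Delta_i(y)$. Letting $t \rightarrow 0$ gives~\eqref{claim}.

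Finally, consider the set of $\nu \in \fL$ such that $\nu(y_i) \in \Delta_i(y)$ for all $y \in W$. By Lemma~\ref{lem:open}(i), applied to the family $\Delta_i$, this set is stable under brackets with elementary vector fields. It is therefore an ideal of $\fL$, and it contains $\nu_e$. Since $\g$ is simple, it contains $\nu_{\xi}$ for all $\xi \in \g$. Since $[\g, \g[u]] = \g[u]$ and $[\g, \g[v]] = \g[v]$, it is the whole of $\fL$. Proposition~\ref{prop:span} now gives $\Delta_i(y) = T_{y_i} M$. This holds for each $i$, so $\Delta(y) = T_y W$.
\end{proof}

\begin{remark}
Let $\cG_k$ be the stabiliser of a point of $M_k$, where $k \ge 1$, so that $M_k \cong \cG / \cG_k$. The case $r = 2$ shows that $\cG_k$ is a maximal subgroup of $\cG$. It also shows that $\cG_k$ acts transitively on $M_l$ for $l \neq k$, so the subgroups belonging to different charges are not conjugate.
\end{remark}

\section{Reducible connections on $\cptwo$}
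\label{sec:cptwo}

Let $\pi\colon \widetilde{S} \rightarrow S$ be the blow-up of finitely many points of $\C^2$. Let $\m$ be the ideal of these points, and $C$ the exceptional divisor. Framed bundles on $\widetilde{S}$, and their charges, are defined as before. When one point is blown up and $K = \SU_n$, they correspond to framed instantons on $\cptwo$ with the Fubini--Study metric~\cite{Ki,Bu}. Here the blown-up plane is identified with the complement of the framing point, with the opposite orientation, and $C$ becomes a line in $\cptwo$. Several points give instantons on connected sums of copies of $\cptwo$~\cite{Bu}.

The gluing that defines the action of $\cG$ takes place near $D$. Hence $\cG$ acts on framed bundles on $\widetilde{S}$, preserving the charge and the restriction to $\pi^{-1}(\C^2)$. To find the orbits, we need a refinement of Theorem~\ref{thm:transitive}.

Let $Z \subset \C^2$ be a finite subscheme. Let $M_{k,Z}$ be the space of pairs $(P, \sigma)$, where $P \in M_k$ and $\sigma$ is a section of $P$ over $Z$. This is a principal bundle over $M_k$ for the connected algebraic group $G(\cO_Z)$, so it is smooth and connected. The identifications over $\C^2$ in Proposition~\ref{prop:action} lift the action of $\cG$ to $M_{k,Z}$.

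\begin{proposition}
\label{prop:level}
The group $\cG$ acts transitively on $M_{k,Z}$.
\end{proposition}
\begin{proof}
Consider the open subset of $M_k$ on which $Z \subset U \times \C$. It is non-empty, since we may translate a bundle in the $u$ direction. Over this subset, we write $\sigma = s_1 \tau$ with $\tau \in G(\cO_Z)$.

The first components of the pairs~\eqref{generators} are the expansions of regular functions on $(U \setminus \{\infty\}) \times \C$, which give the variation $-s_1 \varphi_1$ of the section $s_1$. As $\sigma$ does not vary, the lifted vector fields satisfy
\[
\nu_X(\tau) = \varphi^X_1|_Z\, \tau, \qquad \nu_Y(\tau) = \varphi^Y_1|_Z\, \tau.
\]
The calculation of Lemma~\ref{lem:bracket} then gives $[\nu_X, \nu_Y](\tau) = \psi^{X,Y}_1|_Z\, \tau$.

Fix $P$ in our open subset, and let $\zeta \in \g \otimes \cO_Z$. Since $\C^2$ is affine, there is a section of $\ad P$ over $\C^2$ whose expressions $\varphi_1$ and $\varphi_2$ in the frames $s_1$ and $s_2$ satisfy $\varphi_1|_Z = \zeta$. We have $\varphi_1 \gamma = \gamma \varphi_2$, so $(\varphi_1, \varphi_2)$ is admissible. By Proposition~\ref{prop:span}, it is a linear combination of the $\psi^{X,Y}$ at $P$. The same combination of the lifted commutators projects to zero in $T_P M_k$, and varies $\tau$ by $\zeta \tau$.

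The lifted commutators therefore span the vertical directions at every point above $P$. Their projections span $T_P M_k$, so they span the whole tangent space. By Lemma~\ref{lem:open}, the orbits of these points are open. Every orbit contains such a point, by Theorem~\ref{thm:transitive}. As $M_{k,Z}$ is connected, there is only one orbit.
\end{proof}

\begin{theorem}
\label{thm:blowup}
Two framed bundles on $\widetilde{S}$ lie in the same orbit of $\cG$ if and only if they have the same charge and are holomorphically isomorphic on some neighbourhood of $C$.
\end{theorem}
\begin{proof}
We have seen that the conditions are necessary. Conversely, let $\widetilde{P}$ and $\widetilde{P}'$ have the same charge. Let $\theta$ be an isomorphism between them over $\pi^{-1}(B)$, where $B$ is a union of small balls about the blown-up points.

A $G$-bundle on the complement of a finite set in a smooth surface extends uniquely over that set~\cite[\S 6]{CS}. The restrictions of $\widetilde{P}$ and $\widetilde{P}'$ to $\widetilde{S} \setminus C$ therefore define framed bundles $P$ and $P'$ on $S$, and this operation commutes with the action of $\cG$. By Hartogs' theorem, $\theta$ induces an isomorphism $\theta_0\colon P|_B \rightarrow P'|_B$.

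The bundles $\widetilde{P}$ and $\pi^* P$ are identified away from $C$. Choosing connections on them that agree outside a compact subset of $\pi^{-1}(B)$, we see that the difference of their charges depends only on these data over $\pi^{-1}(B)$. It is therefore the same for $\widetilde{P}'$ and $\pi^* P'$. Hence $P$ and $P'$ have the same charge, say $k$.

Let $\widetilde{E}$ and $E$ be the vector bundles associated to $\widetilde{P}$ and $P$ by the inclusion $G \subset \SL_N(\C)$. For some $c \ge 1$, we have
\[
\pi^* E(-cC) \subset \widetilde{E} \subset \pi^* E(cC).
\]
Suppose that $\alpha$ is an automorphism of $P|_B$ that is congruent to the identity modulo $\m^{2c}$. Then $\alpha^{\pm 1} - 1$ maps $\pi^* E(cC)$ into $\pi^* E(-cC)$, so $\alpha^{\pm 1}$ preserves $\widetilde{E}$. Since $G$ is closed in $\SL_N(\C)$, it follows that $\alpha$ extends to an automorphism of $\widetilde{P}$ over $\pi^{-1}(B)$.

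Let $Z$ be the subscheme defined by $\m^{2c}$, and choose a section $\sigma$ of $P$ over $Z$. By Proposition~\ref{prop:level}, some $g \in \cG$ carries $(P, \sigma)$ to $(P', \theta_0 \sigma)$. We replace $\widetilde{P}$ by $g \cdot \widetilde{P}$, which changes nothing over $\pi^{-1}(B)$. There is then an isomorphism of framed bundles $\beta\colon P \rightarrow P'$ that agrees with $\theta_0$ over $Z$. The previous paragraph applies to $\alpha := \theta_0^{-1} \beta$. Hence $\beta = \theta_0 \alpha$ extends across $C$, to an isomorphism of framed bundles $\widetilde{P} \rightarrow \widetilde{P}'$.
\end{proof}

\begin{example}
Let $K = \SU_2$, and blow up the origin. The moduli space of framed instantons of charge one on $\cptwo$ has complex dimension four. The pull-backs of the points of $M_1$ form an open orbit.

The reducible connection corresponds to $\widetilde{E} = \cO(C) \oplus \cO(-C)$, for which $P$ is trivial. On framed bundles with $P$ trivial, $\cG$ acts through the natural homomorphism to $\SL_2(\C[u,v])$, by moving the subsheaf $\widetilde{E}$ of the sheaf of rational sections of $\cO \oplus \cO$. A matrix preserves $\cO(C) \oplus \cO(-C)$ if and only if its lower left entry lies in $\m^2$. The homomorphism from $\cG$ to $\SL_2(\C[u,v]/\m^2)$ is surjective. The orbit is therefore the space of $1$-jets at the origin of maps $\C^2 \rightarrow \cpone$, which is the total space of
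\[
T\cpone \oplus T\cpone \rightarrow \cpone.
\]
The framings of the reducible connection make up the zero section. The orbit has complex dimension three, and all of its other points are irreducible.
\end{example}

\section{Final remarks}

We have shown that the moduli spaces of framed instantons on $\R^4$ are precisely the orbits of one group of non-local symmetries, and that the charges are the only invariants of finite collections of distinct instantons. On $\cptwo$ there is one further invariant, the germ of the bundle along a line. In neither case is reducibility an invariant. The small orbits found in~\cite{Gr1} thus reflect the way in which the symmetries were integrated, and are not forced by the finiteness of the action.

Our construction has some limitations. It depends on the choice of complex coordinates and on the framing, and does not descend to the unframed moduli spaces. The action is explicit on patching matrices, but the passage back to a connection uses Theorem~\ref{thm:known}(ii), and we do not obtain a closed formula for the transformed connection. We have also given no bound for the number of factorisations in Corollary~\ref{cor:oka}. It would be interesting to know whether the number of alternations between $G[u]$ and $G[v]$ can be bounded independently of the charge.

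The proof uses two rulings of an affine surface by lines. Such pairs of rulings also exist on the surfaces $xy = p(z)$, which underlie the ALE spaces of type~$A$. This suggests that instantons on those spaces may admit a similar description.

\appendix
\section{The action in charge one}

Let $G = \SL_2(\C)$, for which $\langle \xi, \eta \rangle = \tr(\xi\eta)$. Translating and conjugating~\eqref{seed} with $k = 1$, we obtain the patching matrices
\begin{equation}
\gamma = 1 + \frac{x}{(u-u_0)(v-v_0)}, \qquad (u_0, v_0) \in \C^2, \quad x \neq 0, \quad x^2 = 0.
\label{one}
\end{equation}
We compute the action of $g \in G[u]$ on these. Constants act by conjugating $x$, so we may assume that $g = 1 + (u-u_0)\xi + O((u-u_0)^2)$. Let $\gamma'$ be given by~\eqref{one} with $v_0$ replaced by $v_0'$. Using $x^2 = 0$ and $x \xi x = \tr(\xi x)\, x$, we find that the polar part of $(\gamma')^{-1} g \gamma$ at $u = u_0$ is
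\[
\frac{v_0 - v_0' - \tr(\xi x)}{(u-u_0)(v-v_0)(v-v_0')}\, x.
\]
This vanishes when $v_0' = v_0 - \tr(\xi x)$. In that case $(\gamma')^{-1} g \gamma$ is polynomial in $u$, and we have found the Birkhoff factorisation of $g\gamma$. Exchanging $u$ and $v$ replaces $\gamma$ by its inverse, and so $x$ by $-x$. Writing $\dot{g}$ for the derivative of $g$, the two actions are therefore
\begin{align*}
(u_0, v_0, x) &\mapsto \left( u_0,\ v_0 - \tr\left( (g^{-1} \dot{g})(u_0)\, x \right),\ g(u_0)\, x\, g(u_0)^{-1} \right), & g &\in G[u],
\\
(u_0, v_0, x) &\mapsto \left( u_0 + \tr\left( (g^{-1} \dot{g})(v_0)\, x \right),\ v_0,\ g(v_0)\, x\, g(v_0)^{-1} \right), & g &\in G[v].
\end{align*}
The family~\eqref{one} is invariant, so by Theorem~\ref{thm:transitive} it is the whole of $M_1$. The constants change $x$, which records the scale and framing of the instanton. The two current groups move its centre $(u_0, v_0)$ in complementary directions.

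These formulae also provide a check on Lemma~\ref{lem:replica}. Here $\mu = x$ and $a = \tr(ex)$, and
\[
\nu_{eu} = u_0\, \nu_e - a\, \frac{\partial}{\partial v_0}, \qquad
\nu_{ev} = v_0\, \nu_e + a\, \frac{\partial}{\partial u_0}.
\]
Since $\nu_e(a) = 0$, their commutator is $-2a\, \nu_e$.

\end{document}
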